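# Distance Oracles for Disk Graphs and Graphs of Bounded VC-Dimension via Local Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the space needed for exact distances in unweighted graphs whose balls form a simple set system. Suppose that the generalized balls of an $n$-vertex graph have shatter exponent $d\ge2$, as they do when their VC-dimension is at most $d$. Then $O(n^{2-1/d}\log^3 n)$ bits suffice to answer distance queries in $O(\log\log n)$ time. The previous bound for VC-dimension $d$ was $\tilde O(n^{2-1/(4d+1)})$. The oracle splits into distance labels of $O(n^{1-1/d}\log^3 n)$ bits. For every integer shatter exponent, both space bounds are optimal up to logarithmic factors, already for adjacency queries. We also prove that disk graphs have shatter exponent 3. This gives exact oracles of $\tilde O(n^{5/3})$ bits and labels of $\tilde O(n^{2/3})$ bits for disks of arbitrary radii.

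## 1 Introduction

The table of all distances in a graph is often too large to keep, even when the graph itself fits in memory. A *distance oracle* is a compact replacement for this table that returns any entry quickly. Ideally it takes little more space than the graph needs anyway.

He, Munro, Nekrich, Wild and Wu [15] reached this goal for interval graphs: adding $O(n)$ bits to a succinct representation makes distance queries as fast as adjacency queries. Their method rests on the left-to-right order of the intervals. One would like to know what makes distances cheap when there is no such order, for instance when intervals are replaced by disks.

The leading candidate is *VC-dimension*. In planar, minor-free and pseudo-disk graphs, balls can cut a set of $s$ vertices in only polynomially many ways. This stays true if each vertex carries an additive offset, which gives *generalized balls*. We call the degree of the polynomial the *shatter exponent*; it is at most the VC-dimension.

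Chan, Chang, Gao, Kisfaludi-Bak, Le and Zheng [8] showed that generalized distance VC-dimension $d$ yields an exact oracle of size $\tilde O(n^{2-1/(4d+1)})$ with polylogarithmic query time. For adjacency alone, $\tilde O(n^{2-1/d})$ bits suffice [1, 11]. We close this gap.

**Our Results on General Classes.** Every class of shatter exponent $d\ge2$ has exact distance labels of $O(n^{1-1/d}\log^3n)$ bits that are decoded in $O(\log\log n)$ time (Theorem 8). Storing all labels gives an oracle of $O(n^{2-1/d}\log^3n)$ bits. A further factor $n^\varepsilon$ in space gives constant query time.

For every integer $d\ge2$, some class of shatter exponent $d$ needs $\Omega(n^{2-1/d})$ bits just to answer adjacency queries. The same lower bound holds for VC-dimension $d+3$ (Theorem 9). Measured by the shatter exponent, distance therefore costs no more than adjacency, and labels cost no more than a central oracle, up to logarithmic factors.

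**Our Results on Disk Graphs.** Pseudo-disk graphs have generalized distance VC-dimension at most 4 [8, 9]. We show that for disks, and for axis-parallel squares, the shatter exponent is only 3. The resulting bounds (Theorem 13) are listed below, without polylogarithmic factors.

| class | oracle of [8] | our oracle | our labels |
|---|---|---|---|
| VC-dimension $d$ | $n^{2-1/(4d+1)}$ | $n^{2-1/d}$ | $n^{1-1/d}$ |
| pseudo-disks | $n^{2-1/17}$ | $n^{7/4}$ | $n^{3/4}$ |
| disks, squares | $n^{2-1/17}$ | $n^{5/3}$ | $n^{2/3}$ |

Our construction takes polynomial time and needs only the graph, not a geometric realization. It does not match the subquadratic construction times that [8] obtains for sparse graphs, unit disks and squares.

## 2 Related Work

**Distance Oracles and Labels.** Interval graphs have distance labels of $O(\log n)$ bits [13] and succinct oracles [15]. Planar graphs have exact oracles with almost linear space and polylogarithmic query time [10]. These results use an order or small separators, and neither is available in our setting.

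**VC-Dimension and Distances.** Chazelle and Welzl [11] constructed spanning paths that every set crosses rarely. Alon [1] used such paths for adjacency labels. Ducoffe, Habib and Viennot [12] applied them to balls and obtained subquadratic oracles with polynomial query time.

Li and Parter [19] bounded the number of *distance patterns* on a vertex set. Le and Wulff-Nilsen [18] stored such patterns on the pieces of an $r$-division, and Karczmarz and Zheng [16] developed the version with offsets. The closest work is [8], which combines patterns, spanning paths and low-diameter decompositions.

We use the same three tools. What is new is a decomposition in which every piece has its own scale, together with a way of counting patterns that cancels the dependence on that scale.

**Geometric Intersection Graphs.** Oracles with a small additive error are known for unit disks [9], geodesic disks [2] and pseudo-disks [4]. Our analysis of disks breaks ties by moving towards a nearest disk of the previous breadth-first layer. Cabello and Jejčič [7] use this rule to compute shortest paths among unit disks. Our final count is modeled on those for higher-order abstract Voronoi diagrams [5].

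## 3 Notation and Preliminaries

Graphs $G=(V,E)$ are undirected, unweighted and connected; otherwise we treat each component separately and store component numbers. We write $B(v,\rho)$ for the set of vertices at distance at most $\rho$ from $v$, and $\lg$ for $\log_2$. Query times refer to a word RAM with $\Theta(\log n)$-bit words.

A *site* is a pair $(v,\tau)\in V\times\mathbb Z$. For $u\in V$ and $t\in\mathbb Z$, the *generalized ball* is
$$\hat B(u,t)=\{(v,\tau):\operatorname{dist}(u,v)+\tau\le t\}.$$
Let $\pi_G(s)$ be the largest number of distinct subsets that generalized balls cut out of a set of at most $s$ sites. A class has *shatter exponent* $d$ if, for some constant $C$, all its graphs satisfy $\pi_G(s)\le Cs^d$ for all $s\ge1$. Hidden constants may depend on $C$ and $d$.

The *generalized distance VC-dimension* is the largest $s$ with $\pi_G(s)=2^s$. By the Sauer–Shelah lemma, dimension at most $d$ implies shatter exponent $d$.

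**Lemma 1 (Packing, [14], [20, Lemma 5.14]).** *Let $d>1$. Suppose a set system cuts at most $Cs^d$ subsets out of any $s$ points, and its points have positive integer weights of total $W$. Then among any $N\ge2$ of its sets, two have a symmetric difference of weight $O(W/N^{1/d})$.*

The weighted form follows from the usual one by repeating points.

**Lemma 2 (Predecessor search, [21]).** *A set of $k$ integers of $O(\log n)$ bits can be stored in $O(k)$ words so that predecessor queries take $O(\log\log n)$ time.*

Alternatively, for fixed $\varepsilon>0$, a trie of degree about $n^\varepsilon$ gives constant time in $O(kn^\varepsilon)$ words.

## 4 Cutting at Local Scales

### 4.1 Ball Growing

We start from the classical region-growing argument [3], in the vertex form used in [8]. For $K\subseteq V$, let $\partial K$ be the set of vertices of $K$ that have a neighbor outside $K$.

**Lemma 3 (Ball growing).** *Let $U\subseteq V$ and let $\rho\ge1$ be a power of two. There are disjoint clusters covering $U$ such that each cluster $K$ lies in $B(x,\rho/4)$ for a center $x\in K\cap U$, and $\sum_K|\partial K|\le 8n\lg n/\rho$. If $\rho<8\lg n$, all clusters are single vertices.*

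*Proof.* For $\rho<8\lg n$, single vertices satisfy the bound. Otherwise, repeatedly pick an uncovered $x\in U$. Let $B_j$ be the ball of radius $j$ around $x$ in the graph induced by the uncovered vertices.

The ratios $|B_{j+1}|/|B_{j-1}|$ for the $\rho/8$ odd values $j<\rho/4$ have product at most $n$. So one of them is at most $n^{8/\rho}\le1+8\lg n/\rho$. For this $j$, make $B_j$ a cluster and mark $B_{j+1}\setminus B_{j-1}$. This marks at most $8|B_j|\lg n/\rho$ vertices.

If an edge leaves a cluster, then both of its ends were marked when the first of them was covered. Hence every vertex of every $\partial K$ is marked. ∎

**Why is a large diameter hard?** On a set of diameter $\Delta$, each source has about $\Delta$ relevant radii, so the cost of storing balls grows with $\Delta$. Lemma 3 limits the diameter, but creates about $n/\Delta$ boundary vertices. Balancing these two costs with one global $\Delta$ loses in the exponent.

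We fix the *size* of the pieces instead, and let each piece choose its own diameter. A piece of large diameter will then have a proportionally small boundary.

### 4.2 Covering by Pieces

**Theorem 4 (Local scales).** *Let $1\le r<n$ be an integer. In polynomial time, $V$ can be covered by $O((n/r)\log^2n)$ pieces. Each piece $P$ comes with an interior $Z\supseteq P$, a set $S$ of portals and an integer $\Delta\ge1$ such that:*

1. *$|Z|\le4r$;*
2. *every path from $V\setminus Z$ to $P$ contains a portal;*
3. *any two vertices of $P\cup S$ are at distance at most $\Delta$ in $G$;*
4. *$(|S|+1)\Delta\le30r$.*

*Proof.* The *scale* of $v$ is the least power of two $\rho\ge1$ with $|B(v,\rho)|>r$. By minimality, $|B(v,\rho/2)|\le r$. Since $G$ is connected, $\rho<2r$, so there are $O(\log n)$ scales.

Fix a scale $\rho$ and let $U$ be its set of vertices. We cover $U$ by $O((n/r)\log n)$ pieces, each with $\Delta=5\rho$ and $|S|\le4r/\rho$. These two bounds imply (4).

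Apply Lemma 3, and give a cluster $K$ the weight $|K|+\rho|\partial K|$. The total weight is $O(n\log n)$. Call a cluster *heavy* if its weight exceeds $2r$, and *light* otherwise.

*Heavy clusters.* There are $O((n/r)\log n)$ of them. A single vertex has weight at most $1+\rho\le2r$, so heavy clusters occur only when $\rho\ge8$. A heavy cluster with center $x$ becomes a piece with $Z=B(x,\rho/2)$. Let $S$ be the smallest of the $\rho/4$ breadth-first layers of $x$ at depths in $(\rho/4,\rho/2]$. Then $|S|\le4r/\rho$, and (1)–(3) hold.

*Light clusters.* Let $N$ be a maximal subset of $U$ whose pairwise distances exceed $2\rho$. The balls $B(y,\rho)$ for $y\in N$ are disjoint and have more than $r$ vertices each, so $|N|<n/r$.

Assign each light cluster to a vertex of $N$ within distance $2\rho$ of its center. For each $y\in N$, add its clusters to a piece one at a time, and begin a new piece whenever the weight exceeds $2r$. Every piece has weight at most $4r$, and all but one piece per $y$ have weight above $2r$. So there are $O((n/r)\log n)$ pieces.

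Put $Z=P$, and let $S$ be the union of the sets $\partial K$ over the clusters of $P$. The weight bound gives (1) and $|S|\le4r/\rho$. Property (2) holds because a path enters a cluster through its boundary. Property (3) holds because $P\subsete B(y,9\rho/4)$. ∎

## 5 Operations on Pieces

Assume from now on that $\pi_G(s)\le Cs^d$ with $d\ge2$. Fix a piece $P$ with its data $Z,S,\Delta$, and a vertex $x\in P$. The *pattern* of a vertex $u\notin Z$ is the function
$$p_u(v)=\operatorname{dist}(u,v)-\operatorname{dist}(u,x),\qquad v\in P\cup S.$$
Its values lie in $[-\Delta,\Delta]$.

Let $I=\{-\Delta,\dots,2\Delta\}$. For a pattern $p$ and an integer $0\le a<\Delta$, define
$$F(p,a)=\{(v,\tau)\in(P\cup S)\times I:\ \tau\le a-p(v)\}.$$
For $p=p_u$, this set is cut out by $\hat B(u,\operatorname{dist}(u,x)+a)$. Since $a-p(v)\in I$, the sites of $F(p,a)$ at a vertex $v$ determine $a-p(v)$. At $v=x$, they determine $a$.

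Each pattern thus accounts for $\Delta$ different generalized balls. We use this fact in both of the next two lemmas.

### 5.1 Counting Patterns

**Lemma 5.** *The number $M$ of distinct patterns satisfies $M\Delta=O(r^d)$.*

*Proof.* By property (2), $p(v)=\min_{w\in S}\bigl(p(w)+\operatorname{dist}(w,v)\bigr)$ for all $v\in P$. A pattern is therefore determined by its values on $S$.

It follows that the $M\Delta$ sets $F(p,a)$ remain distinct when restricted to $(S\cup\{x\})\times I$. By property (4), this set has $O(r)$ sites, so $M\Delta\le\pi_G(O(r))=O(r^d)$. ∎

### 5.2 Ordering Patterns

We want to list the patterns so that each vertex of $P$ sees few changes. Adding a constant to a pattern is harmless, because the source can store that constant. We therefore compare patterns only up to such shifts.

**Lemma 6 (Close pair).** *There is a constant $\gamma$ with the following property. Give the vertices of $P\cup S$ positive integer weights $w(v)$ of total $W$. Among any $k\ge2$ patterns there are two, $p\ne q$, and an integer $h$ with $|h|<\Delta$, such that the vertices with $p(v)\ne q(v)+h$ have weight at most*
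$$\gamma\,W\Delta^{1-1/d}k^{-1/d}.$$

*Proof.* Give the site $(v,\tau)$ the weight $w(v)$. The total weight of $(P\cup S)\times I$ is $(3\Delta+1)W$. Apply Lemma 1 to the $k\Delta$ sets $F(p,a)$. It yields $(p,a)\ne(q,b)$ whose sets differ in weight
$$\sum_v w(v)\,\bigl|p(v)-q(v)-(a-b)\bigr|\ \le\ \gamma\,W\Delta\,(k\Delta)^{-1/d}.$$
If $p\ne q$, take $h=a-b$. If $p=q$, then $a\ne b$ and the left side is at least $W$. The claimed bound is then at least $W$, so any two patterns satisfy it. ∎

**Lemma 7 (Few changes).** *The patterns can be listed as $p_1,\dots,p_M$ and given integer offsets $\alpha(p_i)$ of absolute value at most $M\Delta$, such that for every $v\in P$ the sequence*
$$f_v(i)=p_i(v)-\alpha(p_i),\qquad i=1,\dots,M,$$
*changes its value only $O(r^{d-1})$ times.*

*Proof.* We use the reweighting method of [11]. Initially all vertex weights are 1. While $k\ge2$ patterns remain, choose $p,q,h$ by Lemma 6. Make $q$ the parent of $p$, label this edge with $h$, and remove $p$. Then double the weight of every vertex with $p(v)\ne q(v)+h$. The process builds a rooted tree on the patterns.

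The step with $k$ patterns multiplies the total weight by at most $1+\gamma\Delta^{1-1/d}k^{-1/d}$. The final total is therefore at most
$$|P\cup S|\cdot\exp\Bigl(\gamma\Delta^{1-1/d}\sum_{k\le M}k^{-1/d}\Bigr)=O(r)\cdot\exp\Bigl(O\bigl((M\Delta)^{1-1/d}\bigr)\Bigr).$$
By Lemma 5, $(M\Delta)^{1-1/d}=O(r^{d-1})$, whatever the value of $\Delta$. So each vertex has its weight doubled $O(r^{d-1})$ times.

Let $\alpha(p)$ be the sum of the edge labels on the path from $p$ to the root. The value $p(v)-\alpha(p)$ differs at the two ends of an edge only if that edge doubled the weight of $v$.

List the patterns in preorder. The tree paths between consecutive patterns use each edge at most twice in total, which proves the bound. ∎

### 5.3 Distance Queries

Apply Theorem 4 with $r=\lceil n^{1/d}\rceil$, which is less than $n$ for $n\ge3$. Number the pieces and the vertices of each interior, and apply Lemma 7 to every piece. A label has two parts.

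**Source part.** The vertex $u$ stores an array with one entry per piece. If $u\in Z$, the entry holds a flag and the number of $u$ within $Z$. Otherwise it holds the index $i$ with $p_u=p_i$ and the integer $\beta=\operatorname{dist}(u,x)+\alpha(p_u)$. This part has $O((n/r)\log^2n)$ words.

**Target part.** The vertex $v$ stores the number of one piece $P$ containing it, and its distances to all vertices of that piece's interior. It also stores the first position and the value of each constant run of $f_v$, using Lemma 2. This part has $O(r+r^{d-1})=O(r^{d-1})$ words.

**Query.** To find $\operatorname{dist}(u,v)$, read the entry of $u$ for the piece named by $v$. If $u\in Z$, look the answer up in the label of $v$. Otherwise obtain $f_v(i)$ by one predecessor search and return
$$\beta+f_v(i)=\operatorname{dist}(u,x)+p_u(v)=\operatorname{dist}(u,v).$$

The construction takes polynomial time, since the best triple $p,q,h$ in each step of Lemma 7 can be found by exhaustive search. We have proved our main result.

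**Theorem 8 (Distance labels and oracles).** *Let $d\ge2$. The $n$-vertex graphs of a class of shatter exponent $d$ have exact distance labels of $O(n^{1-1/d}\log^3n)$ bits, and hence exact distance oracles of $O(n^{2-1/d}\log^3n)$ bits. Queries take $O(\log\log n)$ time and the construction takes polynomial time. For any fixed $\varepsilon>0$, a further factor $n^\varepsilon$ in space gives $O(1)$ query time.*

### 5.4 Optimality

The lower bounds are counting arguments of the kind used for adjacency labels in [1]. The point to check is that offsets do not make the set system more complex.

**Theorem 9 (Lower bounds).** *Let $d\ge2$ be an integer. For each of the following classes, oracles need $\Omega(n^{2-1/d})$ bits and labels need $\Omega(n^{1-1/d})$ bits, even for adjacency queries:*

1. *a certain class of shatter exponent $d$;*
2. *the graphs of generalized distance VC-dimension at most $d+3$.*

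*Proof.* It suffices to exhibit $2^{\Omega(n^{2-1/d})}$ graphs on $n$ vertices in each class. Each of them consists of a graph $H$ on $n-1$ vertices and an *apex* adjacent to all others. All distances are then at most 2.

(1) Norm graphs [17] have $\Omega(n^{2-1/d})$ edges, and any $d$ of their vertices have at most $d!$ common neighbors. Let $H$ be any spanning subgraph of such a graph.

Fix $s$ sites, of which $s_\tau$ have offset $\tau$. The ball $\hat B(u,t)$ contains all sites with $\tau\le t-2$ and none with $\tau>t$. So the values of $t$ with $s_{t-1}=s_t=0$ give at most $s+1$ subsets altogether.

Fix one of the at most $2s$ other values of $t$. At most $s_{t-1}+s_t+1$ centers $u$ are the apex or occur in a site of offset $t-1$ or $t$. For any other center, the subset is determined by its $H$-neighbors among at most $s_{t-1}$ fixed vertices. There are $O(1+s_{t-1}^{d-1})$ such neighborhoods of size less than $d$, and at most $d!\binom{s_{t-1}}d$ larger ones. Summing over $t$ gives $O(s^d)$ subsets.

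(2) Let $j=d+4$, and suppose that $j$ sites are shattered. Assume two of them, $(v,\tau)$ and $(v',\tau')$, have $\tau<\tau'$. As distances are at most 2, only $\hat B(v',\tau')$ can contain the second without the first. Shattering requires several such balls, so all offsets are equal.

Hence a set $Y$ of $j$ vertices is shattered by ordinary balls. Its subsets of size $j-2$ must be cut out by closed neighborhoods of distinct vertices. The apex is not one of these vertices, and it is not in $Y$, since it lies in every closed neighborhood. So $H$ has at least $\binom j2-j=j(j-3)/2$ vertices outside $Y$ with $j-2$ neighbors in $Y$ each.

Let $H$ be random with edge probability $q=n^{-1/d}$. The expected number of such configurations is
$$O\bigl(n^j(nq^{j-2})^{j(j-3)/2}\bigr)=O(n^{-j/d}).$$
With probability $1-o(1)$, the graph $H$ has no such configuration and has at least $qn^2/4$ edges. Each graph with that many edges has probability at most $q^{qn^2/4}$. Thus there are $2^{\Omega(qn^2)}$ suitable graphs. ∎

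## 6 Distance Oracles for Disk Graphs

Let $G$ be a connected intersection graph of closed disks. The disks are numbered, and disk $w$ has center $o_w$ and radius $R_w>0$. We use only that $\|\cdot\|$ is a semialgebraic norm on the plane, so everything also applies to axis-parallel squares.

Fix $s$ sites $c=(v_c,\tau_c)$, also numbered, and write $B_c(t)=B(v_c,t-\tau_c)$. The ball $\hat B(u,t)$ contains $c$ exactly when $u\in B_c(t)$. We will show that only $O(s^3)$ sets of sites arise in this way.

Shortest paths in $G$ can cross without sharing a vertex, so arbitrary tie-breaking does not give planar Voronoi diagrams. We first define a tie-breaking rule that does.

### 6.1 Routes and Keys

Let $\Omega$ be the union of the disks, and put
$$\delta_w(x)=\|x-o_w\|-R_w,\qquad \mu(x)=-\min_w\delta_w(x).$$
These functions are 1-Lipschitz, and $\Omega=\{x:\mu(x)\ge0\}$. A disk attaining the minimum is *deepest* at $x$. A disk $z$ is *close* to $x$ if $\delta_z(x)\le\mu(x)$; some disk is close to $x$ exactly when $x\in\Omega$. By the triangle inequality,

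$$\text{a disk close to } x \text{ meets every disk that is deepest at } x. \tag{$*$}$$

Fix a site $c$ and a point $x\in\Omega$. The *level* of $x$ is the least $\ell$ such that $B_c(\ell)$ contains a disk close to $x$. Let $z\in B_c(\ell)$ minimize the pair $(\delta_z(x),z)$ lexicographically.

The *route* of $c$ from $x$ moves straight towards $o_z$. During this motion $\delta_z$ falls at unit rate, so $z$ stays close and remains the minimizer in $B_c(\ell)$. There are two cases.

- If $\ell=\tau_c$, then $z=v_c$, and the route ends at $o_z$.
- Otherwise $z$ meets a disk $w\in B_c(\ell-1)$, so $\delta_w(o_z)\le R_z\le\mu(o_z)$. The points of level less than $\ell$ thus form a closed set containing $o_z$. The route *turns* at the first such point $x'$ and continues as the route from $x'$.

The route from any point of a route is the remainder of that route. Finitely many routes of $c$ therefore form a polygonal plane tree, rooted at the center of $v_c$.

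In the two cases, the *key* of $c$ at $x$ is respectively
$$\kappa_c(x)=(\ell,\ \delta_z(x),\ z,\ \infty,\ c),\qquad \kappa_c(x)=(\ell,\ \delta_z(x),\ z,\ \|x-x'\|,\ \kappa_c(x')).$$
Its first three entries are its *head*. We write $c'\prec_x c$ if $\kappa_{c'}(x)$ is lexicographically smaller than $\kappa_c(x)$. This is a strict total order on the sites.

**Lemma 10 (Monotonicity).** *If $y$ lies on the route of $c$ from $x$ and $c'\prec_y c$, then $c'\prec_x c$.*

*Proof.* By induction, we may assume that $y$ lies on the first segment of the route, including its end. Let $(\ell,\delta_z(x),z)$ be the head of $\kappa_c(x)$. For $c'$, the level of $y$ is at most $\ell$.

We claim that some $w\in B_{c'}(\ell)$ has $(\delta_w(y),w)\le(\delta_z(y),z)$. If the level of $y$ for $c'$ equals $\ell$, then so does its level for $c$, and the claim follows by comparing the heads at $y$. If it is smaller, then by $(*)$ the set $B_{c'}(\ell)$ contains all disks deepest at $y$. The one with the least number qualifies.

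Now $\delta_w(x)\le\delta_w(y)+\|x-y\|$, whereas $\delta_z(x)=\delta_z(y)+\|x-y\|$. Hence $(\delta_w(x),w)\le(\delta_z(x),z)$, and $w$ is close to $x$. So the head of $\kappa_{c'}(x)$ is at most that of $\kappa_c(x)$. If it is smaller, we are done.

If the heads are equal, both routes start along the same segment, and $c$ does not turn before $y$. Nor can $c$ turn at $y$ while $c'$ has not yet turned, because then $c\prec_y c'$. Three cases remain.

- If $c'$ turns before $c$, its fourth entry is smaller.
- If both turn at $y$, the keys at $y$ decide.
- If neither has turned by $y$, the keys at $x$ arise from those at $y$ by adding $\|x-y\|$ to the second and fourth entries.

In each case $c'\prec_x c$. ∎

**Lemma 11 (Balls are prefixes).** *If $(u,t)$ is not one of the $s$ sites, then the sites in $\hat B(u,t)$ form a prefix of $\prec_{o_u}$.*

*Proof.* Put $x=o_u$. Since $(u,t)\ne c$, we have $u\in B_c(t)$ exactly when $B_c(t-1)$ contains a disk $w$ that meets $u$, that is, with $\delta_w(x)\le R_u$.

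Let $(\ell,\delta_z(x),z)$ be the head of $\kappa_c(x)$. Because $R_u\le\mu(x)$, no such $w$ lies in $B_c(\ell-1)$. One lies in $B_c(\ell)$ exactly when $\delta_z(x)\le R_u$. By $(*)$, one always lies in $B_c(\ell+1)$. The time at which such a disk first appears is therefore a nondecreasing function of the key. ∎

### 6.2 Counting Prefixes

**Lemma 12.** *Disk graphs satisfy $\pi_G(s)=O(s^3)$.*

*Proof.* Lemma 11 covers all but $s$ balls. Every prefix other than the set of all sites has the form
$$A_\sigma(x)=\{c:c\prec_x\sigma\}$$
for a site $\sigma$. It thus suffices to fix $\sigma$ and show that $A_\sigma$ takes $O(s^2)$ values on the disk centers.

Let $T$ be the plane tree formed by the routes of $\sigma$ from all centers. By Lemma 10, $A_\sigma$ only grows as we move away from the root. Sites that precede $\sigma$ at the root belong to every value of $A_\sigma$, and we ignore them.

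Keys are given by finitely many semialgebraic functions of $x$. So $T$ can be divided into finitely many *cells*, each a point or an open segment, on which $\prec_x$ is constant.

Walk away from the root. On entering a cell, insert the new members of $A_\sigma$ one at a time, in that cell's order. Every nonempty value of $A_\sigma$ is the result of some insertion.

Fix a site $c$. Of the cells where $c$ is inserted, none is an ancestor of another; list them in their order around $T$. For another site $c'$, record for each listed cell whether $c'$ was inserted before $c$ on the path to it.

*Claim: this record changes at most twice along the list.*

The claim implies that insertions of $c$ produce at most $2s+1$ distinct sets. Summing over $c$ then proves the lemma.

To prove the claim, color each point of $\Omega$ by the first of $\sigma,c,c'$ in its order. By Lemma 10, the route of a site from a point of its own color stays in that color.

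On the path from the root to a listed cell, call the first cell not colored $\sigma$ its *exit*. The exit has the color of whichever of $c,c'$ was inserted first. The listed cells that share an exit are consecutive. Three changes would therefore give four distinct exits whose colors alternate between $c$ and $c'$ around $T$.

Choose a point in each of these exits, and let $T'$ be the subtree spanned by the four points and the root. The four points are leaves of $T'$, and outside the exits $T'$ has color $\sigma$. The routes of $c$ from the two leaves colored $c$ end at the same point, so they connect these leaves within color $c$. Likewise, the other two leaves are connected within color $c'$.

We obtain two disjoint polygonal connections between alternate leaves of a plane tree. Each touches the tree only in the exits of its own two leaves. This contradicts the Jordan curve theorem. ∎

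We now apply Theorem 8, with $d=3$ from Lemma 12 and with $d=4$ from the known bound for pseudo-disks [8, 9].

**Theorem 13 (Disk graphs with distance).** *Intersection graphs of $n$ disks, or of $n$ axis-parallel squares, of arbitrary sizes have exact distance labels of $O(n^{2/3}\log^3n)$ bits and exact distance oracles of $O(n^{5/3}\log^3n)$ bits. For pseudo-disks, the bounds are $O(n^{3/4}\log^3n)$ and $O(n^{7/4}\log^3n)$ bits. In all cases, queries take $O(\log\log n)$ time.*

## 7 Conclusion

For every integer shatter exponent $d\ge2$, exact distances cost $\tilde\Theta(n^{2-1/d})$ bits in the worst case, the same as adjacency. The diameter does not enter the bound, and the data can be spread evenly over the vertices.

Several questions remain open. We do not know whether an oracle of this size can be built in subquadratic time, or whether a bound on ordinary balls, without offsets, is enough. In terms of the VC-dimension $d\ge5$ itself, the optimal exponent lies between $2-1/(d-3)$ and $2-1/d$. Finally, Theorem 9 does not apply to disk graphs, so their geometry may allow an exponent below $5/3$.
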